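\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{axiom}[thm]{Axiom}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
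\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\uf}{\underline{f}}
\newcommand{\ux}{\underline{x}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\ka}{\mathsf{ka}}
\newcommand{\KH}{\mathsf{KH}}
\newcommand{\epf}{\mathsf{epf}}
\newcommand{\mn}{\mathsf{min}}

\begin{document}

\title{The Closure Operations Forced by Colon-Capturing and Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest closure operation on excellent local domains that is persistent and captures colons, in every characteristic. This solves a problem of Rebecca R.G. The operation is defined by alterations, and each of its relations is the image of a single colon relation among parameters. It is the plus closure in characteristic $p$ and the Koszul--Hironaka closure in equal characteristic zero. In mixed characteristic it combines the two. We then replace colon-capturing by Dietz's generalized colon-capturing. In characteristic zero this moves the theory from rational to log terminal singularities: the smallest persistent Dietz closure has the multiplier ideal as its test ideal on $\QQ$-Gorenstein complex singularities. Such a singularity $S$ is klt if and only if every local map $R\to S$ factors, after completing $S$, through a big Cohen--Macaulay $R$-module. In residue characteristic $p$ the same condition characterizes splinters.
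\end{abstract}

\maketitle

\section{Introduction}\label{sn-intro}

Many applications of tight closure rest on two of its properties. It \emph{captures colons}: if $x_1,\ldots,x_{k+1}$ is part of a system of parameters, then $(x_1,\ldots,x_k):x_{k+1}$ lies in the closure of $(x_1,\ldots,x_k)$. It is also \emph{persistent}: ring maps carry closures into closures. Outside characteristic $p$ there are now several competing substitutes. In mixed characteristic, Raymond Heitmann defined the $\epf$ closure \cite{Hei01}, and he and Linquan Ma showed that it captures colons \cite{HM21}. Bhargav Bhatt's theorem on absolute integral closures \cite{Bha20} gives another operation. In equal characteristic zero, besides the operations obtained by reduction modulo $p$, there is the Koszul--Hironaka ($\KH$) closure of Neil Epstein, Peter McDonald, Rebecca R.G.\ and Karl Schwede \cite{EMRS}.

Geoffrey Dietz began the axiomatic study of such operations \cite{Die10}. He isolated a generalized colon-capturing axiom for modules, which is responsible for the existence of big Cohen--Macaulay modules. The operations that satisfy his axioms are called \emph{Dietz closures}. Zhan Jiang constructed one in mixed characteristic from the $\epf$ closure, and raised the issue of persistence for it \cite{Jia21}. With so many candidates, one wants to know which part of the theory is dictated by the axioms. R.G.\ posed the problem of finding the smallest closure operation that is persistent and captures colons \cite[Section 4]{RG16}. Jiang proved that any such operation contains the plus closure (\cite[Theorem 4.2.6]{JiaT}, see also \cite[Section 4]{JRG}). Together with the theorem of Mel Hochster and Craig Huneke \cite{HH92}, this settles characteristic $p$. It does not settle the other two cases, in which the plus closure fails to capture colons.

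Our first result solves R.G.'s problem in all characteristics. We define the \emph{Koszul alteration closure} $I^{\ka}$ (Definition \ref{defn-ka}), and show that it is persistent and captures colons. The main point is the converse (Theorem \ref{thm-universal}): whenever $u\in I^{\ka}$ in a local domain $S$, there are a local domain $R$ mapping onto $S$, parameters $x_1,\ldots,x_{k+1}$ of $R$, and an element
\[
v\in (x_1,\ldots,x_k):_R x_{k+1}
\]
such that $v$ maps to $u$ and $(x_1,\ldots,x_k)$ maps onto $I$. Hence $\ka$ is the smallest persistent closure operation that captures colons (Corollary \ref{cor-smallest}). In equal characteristic zero this is an axiomatic description of the $\KH$ closure of every ideal, with no reference to resolution of singularities. In mixed characteristic $\ka$ lies between the plus closure and the $\epf$ closure. It commutes with localization, agrees with the plus closure on ideals that contain a power of $p$, and becomes the $\KH$ closure when $p$ is inverted.

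Our second result concerns the same problem for Dietz closures. Every persistent Dietz closure contains an explicit operation defined by alterations (Theorem \ref{thm-dietz}). In residue characteristic $p$ this leads back to the plus closure. In characteristic zero something new happens. The $\KH$ closure is trivial exactly on rational singularities, but the test ideal of any persistent Dietz closure on a $\QQ$-Gorenstein ring is contained in the multiplier ideal. For the smallest one on complex singularities the two ideals are equal (Theorem \ref{thm-multiplier}). So, for $\QQ$-Gorenstein rings, the step from colon-capturing to Dietz's axioms is precisely the step from rational to klt singularities. We also obtain a single condition on big Cohen--Macaulay modules that defines splinters in residue characteristic $p$ and, among $\QQ$-Gorenstein complex singularities, the klt ones (Theorem \ref{thm-factor}). We do not compute the smallest persistent Dietz closure on all modules, except in characteristic $p$.

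The lower bounds are all obtained from one auxiliary ring, a cone over $Y\times\PP^N$, where $Y$ is an alteration of $\Spec S$ and $N$ is large. The idea of testing $S$ against a graded ring that maps onto it goes back at least to Ma's work on maps of Tor and derived splinters \cite{Ma18}. Rees algebras are used in this way by Ma and Schwede \cite[Proposition 3.7]{MS21}, and by Schwede \cite{Sch26}, who proves that maps to weakly functorial big Cohen--Macaulay algebras factor through the derived global sections of any blowup. For us the factor $\PP^N$ has two roles. It leaves room to lift arbitrary elements of $S$ to parameters. It also makes a factorization of Schwede's kind linear over the finite extension $H^0(Y,\OO_Y)$ of $S$, and this linearity is what detects klt singularities.

The paper is arranged as follows. Section \ref{sn-prelim} fixes the axioms and records the theorems that we quote. Section \ref{sn-ka} develops the Koszul alteration closure, and Section \ref{sn-universal} shows that it is generated by colon relations. Section \ref{sn-dietz} treats persistent Dietz closures in general, and Section \ref{sn-zero} treats characteristic zero. Section \ref{sn-questions} lists what is left open.

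\section{Preliminaries}\label{sn-prelim}

Big Cohen--Macaulay modules are always balanced. We call $x_1,\ldots,x_n$ \emph{parameters} if they form part of a system of parameters. In an excellent local domain this means that they generate a proper ideal of height $n$. We write $S^+$ for an absolute integral closure of a domain $S$. The \emph{plus closure} $Q^+$ of a submodule $Q\subseteq M$ is the kernel of $M\to (M/Q)\otimes_S S^+$. A Noetherian domain is a \emph{splinter} if it is a direct summand of each of its module-finite extensions. For a sequence $\uf$ and a complex $C$, we write $H_i(\uf;C)$ for the homology in homological degree $i$ of $K(\uf)\otimes C$, where $K(\uf)$ is the Koszul complex.

\subsection{Admissible categories}
Persistence refers to a category of rings, which must contain our auxiliary rings. Let $(S,\mm)$ be an excellent local domain. A \emph{cone over $S$} is a finitely generated graded $S$-algebra $G=\bigoplus_{j\geq0}G_j$ that is a domain and has $G_0=S$. Put $\nn=\mm+G_+$. Then $G_\nn$ is an excellent local domain. If $S$ is complete, the completion of $G_\nn$ is $\prod_j G_j$, which is again a domain. Both rings project onto $S$.

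\begin{defn}\label{defn-admissible}
A category $\cC$ of excellent local domains and local maps is \emph{admissible} if, for every $S$ in $\cC$ and every cone $G$ over $S$, the projection $R\to S$ belongs to $\cC$, where either $R=G_\nn$, or $S$ is complete and $R$ is the completion of $G_\nn$. We call $R$ the \emph{local ring of $G$} in $\cC$.
\end{defn}

Examples are all excellent local domains, all complete local domains, the complete local domains of mixed characteristic $p$, and the category $\cC_\CC$ of local domains essentially of finite type over $\CC$ with local $\CC$-algebra maps.

\subsection{Closure axioms}
A \emph{closure operation on ideals} for $\cC$ is an extensive, order-preserving and idempotent operation $I\mapsto I^{\cl}$ on the ideals of each ring of $\cC$. It is \emph{persistent} if $I^{\cl}S\subseteq (IS)^{\cl}$ for each map $R\to S$ of $\cC$. It \emph{captures colons} if $(x_1,\ldots,x_k):x_{k+1}\subseteq(x_1,\ldots,x_k)^{\cl}$ for all parameters $x_1,\ldots,x_{k+1}$.

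\begin{axiom}[{\cite{Die10}}]\label{axiom-dietz}
A \emph{Dietz closure} on a local domain $(R,\mm)$ assigns a submodule $Q^{\cl}_M\subseteq M$ to each pair $Q\subseteq M$ of finitely generated modules, subject to the following conditions.
\begin{enumerate}
\item For fixed $M$ the operation is extensive, order-preserving and idempotent.
\item $f(Q^{\cl}_M)\subseteq f(Q)^{\cl}_{M'}$ for each linear map $f:M\to M'$.
\item If $Q$ is closed in $M$, then $0$ is closed in $M/Q$.
\item The ideals $0$ and $\mm$ are closed in $R$.
\item (Generalized colon-capturing) Let $x_1,\ldots,x_{k+1}$ be parameters, with $k\geq0$, and let $J=(x_1,\ldots,x_k)$. If $f:M\to R/J$ is surjective and $f(v)=x_{k+1}$, then $(Rv)^{\cl}_M\cap\Ker f\subseteq (Jv)^{\cl}_M$.
\end{enumerate}
\end{axiom}

These axioms imply
\begin{equation}\label{eq-residual}
u\in Q^{\cl}_M\iff \bar u\in 0^{\cl}_{M/Q}.
\end{equation}
One direction is (2). For the other, map $M/Q$ to $M/Q^{\cl}_M$, in which $0$ is closed by (1) and (3).

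A \emph{persistent Dietz closure} on $\cC$ is a Dietz closure on each ring of $\cC$ such that $u\in 0^{\cl}_M$ implies $u\otimes1\in 0^{\cl}_{M\otimes_RS}$ for each map $R\to S$ of $\cC$. In view of \eqref{eq-residual}, all these conditions pass to intersections of closure operations (compare \cite[Section 4]{RG16}). So if $\cC$ has a persistent Dietz closure, it has a smallest one, which we denote by $\mn$.

\subsection{Test ideals}
The \emph{test ideal} of a Dietz closure on $S$ is $\tau_{\cl}(S)=\bigcap_M\Ann_S 0^{\cl}_M$, where $M$ runs through the finitely generated modules. It is the unit ideal if and only if every submodule is closed. We write $E$ for the injective hull of the residue field of $S$.

\begin{lem}\label{lem-E}
Let $B$ be an $S$-algebra and let $c\in S$. Then $c$ kills $\Ker(M\to M\otimes_SB)$ for every finitely generated $M$ if and only if $c$ kills $\Ker(E\to E\otimes_SB)$.
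\end{lem}
\begin{proof}
The forward direction holds because $E$ is the union of its finitely generated submodules. Conversely, suppose that $u\in\Ker(M\to M\otimes_SB)$ and $cu\neq0$. Choose $\varphi:M\to E$ with $\varphi(cu)\neq0$. Then $\varphi(u)$ lies in $\Ker(E\to E\otimes_SB)$ and is not killed by $c$.
\end{proof}

\subsection{Alterations}
An \emph{alteration} of a Noetherian domain $S$ is an integral scheme $Y$ with a projective, surjective, generically finite morphism to $\Spec S$. The alterations equipped with an embedding of their function field in $\Frac(S^+)$ form a cofiltered system. We set
\[
\cA_S=\varinjlim_Y\RG(Y,\OO_Y),
\]
computed with functorial flasque resolutions. Then $H^0(\cA_S)=S^+$. We need the following vanishing theorems.

\begin{thm}\label{thm-inputs}
Let $(S,\mm)$ be an excellent local domain.
\begin{enumerate}
\item If $S$ has characteristic $p$, then $S^+\to\cA_S$ is a quasi-isomorphism \cite{Bha12}, and $S^+$ is big Cohen--Macaulay \cite{HH92}.
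\item If $S$ has mixed characteristic $p$, then $S^+/p\to\cA_S\lot_\ZZ\ZZ/p$ is a quasi-isomorphism \cite[Section 3]{BMP}, and every system of parameters of $S/p$ is a regular sequence on $S^+/p$ \cite{Bha20}.
\item If $S$ contains $\QQ$ and $Y$ is a regular alteration, then $H^i_\mm(\RG(Y,\OO_Y))=0$ for $i<\dim S$ \cite{Mur25}.
\end{enumerate}
\end{thm}

We also use that an integral excellent Noetherian $\QQ$-scheme has a regular blowup \cite{Tem08}.

\subsection{Big Cohen--Macaulay algebras}\label{ssn-bcm}
A big Cohen--Macaulay $R$-algebra $B$ gives a Dietz closure, in which the closure of $Q$ is the kernel of $M\to(M/Q)\otimes_RB$ \cite{Die10}. To see the last axiom, suppose that $u\otimes1=v\otimes b$ and $f(u)=0$. Then $x_{k+1}b\in JB$, so $b\in JB$. An assignment $R\mapsto\cB(R)$ of such algebras is \emph{weakly functorial} if each map $R\to S$ extends to a map $\cB(R)\to\cB(S)$. The resulting Dietz closure is then persistent.

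We use two such assignments. For excellent local domains of residue characteristic $p$, let $\cB(R)$ be the $p$-adic completion of $R^+$ (\cite{HH92}, \cite{Bha20}, \cite[Section 2]{BMP}). On $\cC_\CC$, let $\cB(R)$ be the algebra of Schoutens \cite[Theorem A]{Sch04}. In particular $\mn$ exists in both settings.

\section{Koszul Alteration Closure}\label{sn-ka}

In this section we carry the construction of \cite{EMRS} over to arbitrary characteristic, by using all alterations in place of one resolution. Let $S$ be a Noetherian domain. For a finite sequence $\uf$ in $S$ and an alteration $Y$, put
\[
(\uf)^Y=\Ker\big(S\to H_0(\uf;\RG(Y,\OO_Y))\big).
\]
The argument for the next lemma is that of \cite[Proposition 3.3]{EMRS}.

\begin{lem}\label{lem-fixedY}
The ideal $(\uf)^Y$ depends only on $Y$ and on the ideal $I=(\uf)$, and $I\mapsto I^Y$ is a closure operation on $S$.
\end{lem}
\begin{proof}
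Let $C$ be the \v{C}ech complex of $\OO_Y$ for a finite affine cover. It is a differential graded $S$-algebra, and hence so is $K(\uf)\otimes_SC$. Thus $H_0(\uf;C)$ is an $S$-algebra. An element $g\in(\uf)^Y$ is zero in this algebra, and so acts on it as zero. The exact sequence
\[
H_0(\uf;C)\xrightarrow{\ g\ }H_0(\uf;C)\longrightarrow H_0(\uf,g;C)
\]
now shows that $(\uf,g)^Y=(\uf)^Y$. Since $I\subseteq(\uf)^Y$, we may concatenate two generating sequences of $I$ to see that they give the same ideal. Adjoining generators of $I^Y$ gives idempotence. The maps $K(\uf)\to K(\uf,g)$, for arbitrary $g$, give preservation of order.
\end{proof}

\begin{defn}\label{defn-ka}
The \emph{Koszul alteration closure} of $I=(\uf)$ is
\[
I^{\ka}=\bigcup_YI^Y=\Ker\big(S\to H_0(\uf;\cA_S)\big).
\]
\end{defn}

The union is directed, so $I^{\ka}=I^Y$ for all sufficiently large $Y$. By Lemma \ref{lem-fixedY}, $\ka$ is a closure operation.

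\begin{prop}\label{prop-persistent}
For every homomorphism $R\to S$ of Noetherian domains and every ideal $I$ of $R$, we have $I^{\ka}S\subseteq(IS)^{\ka}$. Equality holds if $S$ is a localization of $R$.
\end{prop}
\begin{proof}
Let $Y$ be an alteration of $R$. Choose a closed point of the generic fiber of $Y\times_R\Spec S\to\Spec S$, and let $Y'$ be its closure, with the reduced structure. Then $Y'$ is an alteration of $S$, and pullback along $Y'\to Y$ gives $I^YS\subseteq(IS)^{Y'}$. If $S$ is a localization of $R$, then each alteration of $S$ is the base change of its closure in a projective space over $R$, and the kernel defining $I^Y$ commutes with localization.
\end{proof}

\begin{thm}\label{thm-ka-colon}
The Koszul alteration closure captures colons in every excellent local domain.
\end{thm}

We deduce this from a depth estimate.

\begin{lem}\label{lem-depth}
Let $R$ be an excellent local domain and let $\fa$ be a proper ideal of height $h$. Then $H^i_\fa(\cA_R)=0$ for $i<h$.
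\end{lem}
\begin{proof}
In characteristic $p$ this follows from Theorem \ref{thm-inputs}(1), since $\fa$ contains $h$ parameters. Assume that $R$ has characteristic zero.

We first show that $H^i_\fa(\cA_R)\otimes\QQ=0$ for $i<h$. The alterations $Y$ for which $Y_\QQ$ is regular are cofinal, because an ideal sheaf on $Y_\QQ$ extends to $Y$. Take such a $Y$ and put $C=\RG(Y_\QQ,\OO)$. Let $i$ be the least integer, if there is one, with $H^i_\fa(C)\neq0$, and let $P$ be an associated prime of this module. Then $P\supseteq\fa$, the ring $R_P$ contains $\QQ$, and
\[
H^i_P(C_P)=H^0_P\big(H^i_\fa(C)_P\big)\neq0.
\]
Theorem \ref{thm-inputs}(3) gives $i\geq\hgt P\geq h$. Passing to the limit proves the claim, and with it the lemma when $R\supseteq\QQ$.

In mixed characteristic $p$ it remains to show that $p$ acts injectively on $H^i_\fa(\cA_R)$ for $i<h$. By Theorem \ref{thm-inputs}(2), the kernel of $p$ is a quotient of $H^{i-1}_\fa(R^+/p)$. As $\dim R/(\fa,p)\leq\dim(R/p)-(h-1)$, the ideal $\fa(R/p)$ contains $h-1$ parameters of $R/p$. They form a regular sequence on $R^+/p$, so $H^{i-1}_\fa(R^+/p)=0$ for $i-1<h-1$.
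\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ka-colon}]
Let $x_1,\ldots,x_{k+1}$ be parameters, let $\fa$ be the ideal they generate, and write $\ux=x_1,\ldots,x_k$. We have
\[
K(\ux,x_{k+1})\otimes\cA_R\simeq K(\ux,x_{k+1})\otimes\RG_\fa(\cA_R).
\]
By Lemma \ref{lem-depth}, $\RG_\fa(\cA_R)$ lies in cohomological degrees at least $k+1$. The Koszul complex has length $k+1$, so $H_1(\ux,x_{k+1};\cA_R)=0$. Therefore $x_{k+1}$ acts injectively on $H_0(\ux;\cA_R)$. If $x_{k+1}v\in(\ux)$, it follows that $v$ maps to zero in $H_0(\ux;\cA_R)$.
\end{proof}

Next we compare $\ka$ with known operations. Recall that in mixed characteristic $u\in I^{\epf}$ means that there is $c\neq0$ with $c^\varepsilon u\in(I,p^n)S^+$ for all rational $\varepsilon>0$ and all $n$. Recall also that, for an excellent domain that contains $\QQ$ and has a dualizing complex, $I^{\KH}=I^Y$ for any regular alteration $Y$ \cite[Proposition 3.3]{EMRS}.

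\begin{prop}\label{prop-compare}
Let $S$ be an excellent local domain and let $I$ be an ideal. In the statements about $\KH$, assume that $S$ has a dualizing complex.
\begin{enumerate}
\item If $S$ has characteristic $p$, then $I^{\ka}=I^+$.
\item If $S$ contains $\QQ$, then $I^{\ka}=I^{\KH}$.
\item If $S$ has mixed characteristic $p$, then
\[
I^+\subseteq I^{\ka}\subseteq\bigcap_n(I,p^n)^+\subseteq I^{\epf}
\qquad\text{and}\qquad
I^{\ka}S[1/p]=(IS[1/p])^{\KH}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from Theorem \ref{thm-inputs}(1). Part (2) holds because regular alterations are cofinal. The same reason, with Proposition \ref{prop-persistent}, gives the last formula in (3). Finite alterations give $I^+\subseteq I^{\ka}$. By Theorem \ref{thm-inputs}(2), $p$ acts invertibly on the cone of $S^+\to\cA_S$. Hence $H_0(\uf,p^n;\cA_S)=S^+/(\uf,p^n)S^+$, that is, $(I,p^n)^{\ka}=(I,p^n)^+$. This gives the second inclusion, and the third holds with $c=1$.
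\end{proof}

\begin{rmk}
In residue characteristic $p$, it follows from Krull's intersection theorem that every ideal of a splinter is $\ka$-closed. This includes regular rings, by the direct summand theorem \cite{And18}. In the situation of (2), every ideal is $\ka$-closed if and only if $S$ has rational singularities \cite{EMRS}.

The first inclusion in (3) can be strict. Let $S$ be normal with $S[1/p]$ not Cohen--Macaulay. The trace map gives $I^+\subseteq IS[1/p]$ for all $I$. Some sequence of parameters fails to be a possibly improper regular sequence on $S[1/p]$, so Theorem \ref{thm-ka-colon} produces an ideal with $I^{\ka}\not\subseteq IS[1/p]$.
\end{rmk}

\section{Universality of Colon Relations}\label{sn-universal}

The goal of this section is the following converse to Theorem \ref{thm-ka-colon}.

\begin{thm}\label{thm-universal}
Let $\cC$ be admissible and let $(S,\mm)$ be in $\cC$. Let $f_1,\ldots,f_k\in\mm$ and $u\in S$. The following are equivalent.
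\begin{enumerate}
\item $u\in(f_1,\ldots,f_k)^{\ka}$.
\item There are a surjection $\varphi:R\to S$ in $\cC$, parameters $x_1,\ldots,x_{k+1}$ of $R$, and an element $v\in(x_1,\ldots,x_k):_Rx_{k+1}$, such that $\varphi(v)=u$ and $\varphi(x_i)=f_i$ for $1\leq i\leq k$.
\end{enumerate}
\end{thm}

The ring $R$ comes from a construction that we will use again in the next section.

\begin{cons}\label{cons-cone}
Let $Y$ be an alteration of $S$, and let $N\geq1$. Put $T=H^0(Y,\OO_Y)$, a module-finite extension domain of $S$, and put $Z=\PP^N_Y$. Choose an ample line bundle $L$ on $Z$ with $H^i(Z,L^j)=0$ for all $i,j>0$. Any sufficiently high power of an ample line bundle will do. Define
\[
G=S\oplus\bigoplus_{j>0}H^0(Z,L^j),\qquad
W=\underline{\Spec}_Z\bigoplus_{j\geq0}L^j,\qquad
U=\Spec G\setminus V(G_+).
\]
Note that the degree zero part of $G$ is $S$, and not $T$.
\end{cons}

\begin{lem}\label{lem-cone}
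In Construction \ref{cons-cone} the following hold.
\begin{enumerate}
\item $G$ is a cone over $S$, and the prime ideal $G_+$ has height $N+1$.
\item There is a morphism $U\to Y$ over $S$.
\item Let $G$ act on $S$ and on $\RG(Y,\OO_Y)$ through the projection $G\to S$. Then the natural maps form a Mayer--Vietoris triangle in $D(G)$:
\[
G\longrightarrow S\oplus\RG(W,\OO_W)\longrightarrow\RG(Y,\OO_Y)\xrightarrow{\ +1\ }.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The full section ring $G'=T\oplus G_+$ is a domain of finite type over $S$, and it is module-finite over $G$. So $G$ is of finite type over $S$ by the Artin--Tate lemma. Since $G_+\cap S=0$, its height can be computed after tensoring with $\Frac(S)$. There $G_+$ becomes the irrelevant maximal ideal of a graded domain whose $\Proj$ is the generic fiber of $Z$, which has dimension $N$.

(2) The ideal $G_+$ is also an ideal of $G'$, so $G_z=G'_z$ for $z\in G_+$. Hence $U=\Spec G'\setminus V(G_+)$, which maps to $\Proj G'=Z$ and then to $Y$.

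(3) Regard $Z$ as the zero section of $W$, with ideal sheaf $\mathcal{I}=\bigoplus_{j>0}L^j$. Using \v{C}ech complexes, we get a map of short exact sequences of complexes of $G$-modules
\[
\xymatrix{
G_+\ar[r]\ar[d]&G\ar[r]\ar[d]&S\ar[d]\\
\RG(W,\mathcal{I})\ar[r]&\RG(W,\OO_W)\ar[r]&\RG(Z,\OO_Z).
}
\]
We have $\RG(W,\mathcal{I})=\bigoplus_{j>0}\RG(Z,L^j)$, so the left vertical map is a quasi-isomorphism by the choice of $L$. Hence the right square is homotopy cartesian. Finally, $\RG(Z,\OO_Z)\simeq\RG(Y,\OO_Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-universal}]
The implication (2)$\Rightarrow$(1) follows from Theorem \ref{thm-ka-colon} and Proposition \ref{prop-persistent}.

Assume (1), and choose an alteration $Y$ with $u\in(\uf)^Y$. Apply Construction \ref{cons-cone} with $N\geq k$.

We first lift the $f_i$ to parameters of $G_\nn$. Suppose that $i\leq k$ and that $x_1,\ldots,x_{i-1}\in G$ are parameters of $G_\nn$. The minimal primes of $(x_1,\ldots,x_{i-1})G_\nn$ have height $i-1<N+1$, so none of them contains $G_+$. By the coset form of prime avoidance, some $x_i\in f_i+G_+$ lies outside all of them. Since $x_i\in\nn$, the elements $x_1,\ldots,x_i$ are parameters. We obtain $\ux=x_1,\ldots,x_k$ in this way. As $k<N+1$, there is also $z\in G_+$ such that $\ux,z$ are parameters.

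Now tensor the triangle of Lemma \ref{lem-cone}(3) with $K(\ux)$. The element $x_i$ acts as $f_i$ on $S$ and on $\RG(Y,\OO_Y)$, so we get an exact sequence
\[
G/(\ux)\longrightarrow S/(\uf)\oplus H_0(\ux;\RG(W,\OO_W))\longrightarrow H_0(\uf;\RG(Y,\OO_Y)).
\]
By the choice of $Y$, the pair $(\bar u,0)$ maps to zero. It is therefore the image of the class of some $v\in G$. After subtracting an $S$-linear combination of the $x_i$ from $v$, we may assume that $v$ projects to $u$.

Inverting $z$ kills $S$ and $\RG(Y,\OO_Y)$. By the triangle, $G\to\RG(W,\OO_W)$ becomes a quasi-isomorphism when $z$ is inverted. Since $v$ maps to zero in $H_0(\ux;\RG(W,\OO_W))$, it maps to zero in $(G/(\ux))_z$. Hence $z^tv\in(\ux)$ for some $t\geq1$. Put $x_{k+1}=z^t$, and let $R$ be the local ring of $G$ in $\cC$. Parameters remain parameters after completion, so (2) holds.
\end{proof}

\begin{cor}\label{cor-smallest}
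On every admissible category, $\ka$ is the smallest persistent closure operation on ideals that captures colons.
\end{cor}
\begin{proof}
We have seen that $\ka$ has both properties. Let $\cl$ be another such operation, and let $u\in I^{\ka}$ for a proper ideal $I=(\uf)$. With the notation of Theorem \ref{thm-universal}(2), colon-capturing gives $v\in(x_1,\ldots,x_k)^{\cl}$, and persistence gives $u\in I^{\cl}$.
\end{proof}

In particular, the smallest operation does not depend on the admissible category.

\section{Persistent Dietz Closures}\label{sn-dietz}

We now ask what Dietz's axioms force. The answer involves the following kernels.

\begin{ntn}\label{ntn-kappa}
Let $Y$ be an alteration of $S$ and let $T=H^0(Y,\OO_Y)$. For any $S$-module $M$, put
\[
\kappa_Y(M)=\Ker\Big(M\longrightarrow H^0\big((M\otimes_ST)\lot_T\RG(Y,\OO_Y)\big)\Big).
\]
It is important that the tensor product over $S$ is not derived. The functor $\kappa_Y$ commutes with direct limits.
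\end{ntn}

\begin{thm}\label{thm-dietz}
Let $\cl$ be a persistent Dietz closure on an admissible category $\cC$. Then $\kappa_Y(M)\subseteq0^{\cl}_M$ for every $S$ in $\cC$, every alteration $Y$ of $S$, and every finitely generated $S$-module $M$.
\end{thm}

The proof needs two lemmas. Call a module \emph{weakly Cohen--Macaulay} if every sequence of parameters is a possibly improper regular sequence on it. Given a Dietz closure on $R$, call a pair $(B,e)$, with $B$ an arbitrary $R$-module and $e\in B$, \emph{phantom} if
\[
u\otimes e=0\text{ in }M\otimes_RB\quad\Longrightarrow\quad u\in0^{\cl}_M
\]
for every finitely generated $M$ and every $u\in M$. The first lemma is Dietz's construction of big Cohen--Macaulay modules by phantom extensions \cite{Die10}. We include a short proof of the form we need.

\begin{lem}\label{lem-phantom}
For every Dietz closure on a local domain $R$, there is a phantom pair $(B,e)$ with $B$ weakly Cohen--Macaulay.
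\end{lem}
\begin{proof}
The pair $(R,1)$ is phantom, and a direct limit of phantom pairs is phantom. Let $(B,e)$ be phantom, let $x_1,\ldots,x_{k+1}$ be parameters, put $J=(x_1,\ldots,x_k)$, and let $b\in B$ satisfy $x_{k+1}b\in JB$. Form Hochster's modification
\[
B'=(B\oplus R^k)/R\,(b,-x_1,\ldots,-x_k),
\]
in which $b\in JB'$. We claim that $(B',e)$ is phantom.

Suppose that $u\otimes e=0$ in $M\otimes B'$. By right exactness there is $v\in M$ with
\[
Jv=0\qquad\text{and}\qquad u\otimes e=v\otimes b\ \text{ in }M\otimes B.
\]
Put $M'=M\oplus R/J$, $u'=(u,0)$ and $v'=(v,x_{k+1})$. Since $x_{k+1}b\in JB$, we have $u'\otimes e=v'\otimes b$ in $M'\otimes B$. Apply the phantom property of $(B,e)$ to $M'/Rv'$. With \eqref{eq-residual} it gives $u'\in(Rv')^{\cl}_{M'}$. The projection $M'\to R/J$ sends $v'$ to $x_{k+1}$ and $u'$ to $0$. By generalized colon-capturing,
\[
u'\in(Jv')^{\cl}_{M'}=0^{\cl}_{M'}.
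\]
Projecting to $M$ gives $u\in0^{\cl}_M$, which proves the claim.

Start from $B_0=R$. Given $B_n$, well-order all the data $(x_1,\ldots,x_{k+1},b)$ as above in $B_n$, and modify successively with respect to their images, taking direct limits at limit ordinals. Call the result $B_{n+1}$. Then $\varinjlim B_n$, with the image of $1$, is phantom and weakly Cohen--Macaulay.
\end{proof}

The second lemma should be compared with the main theorem of \cite{Sch26}.

\begin{lem}\label{lem-factor}
Apply Construction \ref{cons-cone} with $N>\dim S$, and let $R$ be the local ring of $G$ in $\cC$. Let $B$ be a weakly Cohen--Macaulay $R$-module and let $e\in B$. Then $u\otimes e=0$ in $M\otimes_SB$ for every $S$-module $M$ and every $u\in\kappa_Y(M)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-cone}(1), $G_+$ contains $N+1$ parameters of $R$. Hence $H^i_{G_+}(B)=0$ for $i\leq N$. For the sheaf $\widetilde B$ on $\Spec G$ this says that
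\[
H^0(U,\widetilde B)=B\qquad\text{and}\qquad H^i(U,\widetilde B)=0\quad\text{for }0<i<N.
\]
By Lemma \ref{lem-cone}(2), $U$ is a scheme over $Y$, and so over $T$. Thus the $S$-module structure of $B$ extends to a $T$-module structure. We get a triangle
\[
B\longrightarrow\RG(U,\widetilde B)\longrightarrow C\xrightarrow{\ +1\ }
\]
in $D(T)$, where $C$ lies in degrees at least $N$. Pullback to $U$ and multiplication by $e$ give a map
\[
\RG(Y,\OO_Y)\longrightarrow\RG(U,\OO_U)\longrightarrow\RG(U,\widetilde B)
\]
in $D(T)$. Its source lies in degrees at most $\dim Y\leq\dim S<N$, so its composite with the map to $C$ is zero. It therefore lifts to a map $\RG(Y,\OO_Y)\to B$ in $D(T)$, which sends $1$ to $e$ on $H^0$. Tensoring over $T$ with $M\otimes_ST$, we obtain
\[
M\longrightarrow H^0\big((M\otimes_ST)\lot_T\RG(Y,\OO_Y)\big)\longrightarrow(M\otimes_ST)\otimes_TB=M\otimes_SB.
\]
The composite is $u\mapsto u\otimes e$, and it kills $\kappa_Y(M)$.
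\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dietz}]
Take $R$ as in Lemma \ref{lem-factor}, and take $(B,e)$ as in Lemma \ref{lem-phantom} for the closure $\cl$ on $R$. Let $u\in\kappa_Y(M)$. Then $(u\otimes1)\otimes e=0$ in $(M\otimes_SR)\otimes_RB=M\otimes_SB$. Since $(B,e)$ is phantom, $u\otimes1\in0^{\cl}_{M\otimes_SR}$. The composite $S\to R\to S$ is the identity, so persistence along $R\to S$ gives $u\in0^{\cl}_M$.
\end{proof}

In residue characteristic $p$, finite alterations already give most of the answer.

\begin{cor}\label{cor-plus}
Let $\cC$ be an admissible category of rings of residue characteristic $p$. For $S$ in $\cC$ and finitely generated $S$-modules $Q\subseteq M$,
\[
Q^+\subseteq Q^{\mn}_M\subseteq\bigcap_n(Q+p^nM)^+.
\]
In particular $Q^{\mn}_M=Q^+$ if a power of $p$ kills $M/Q$. Moreover,
\[
\tau_{\mn}(S)=\bigcap_T\Img\big(\Hom_S(T,S)\to S\big),
\]
where $T$ runs through the module-finite extension domains of $S$ and the map is evaluation at $1$.
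\end{cor}
\begin{proof}
For the first inclusion, apply Theorem \ref{thm-dietz} to $M/Q$ and $Y=\Spec T$. The second holds because $\mn$ is contained in the closure given by the $p$-adic completion of $S^+$. By these inclusions and Krull's intersection theorem, $c\in\tau_{\mn}(S)$ if and only if $cQ^+\subseteq Q$ for all $Q\subseteq M$. By Lemma \ref{lem-E}, this means that $c$ kills $\Ker(E\to E\otimes_ST)$ for all $T$. The map $E\to E\otimes_ST$ is the Matlis dual of $\Hom_S(T,S)\to S$, so the annihilator of its kernel is the image of the latter map.
\end{proof}

\section{The Characteristic Zero Case}\label{sn-zero}

Let $(S,\mm)$ be an excellent normal local domain of dimension $d$ that contains $\QQ$ and has a dualizing complex. Recall that $S$ is \emph{$\QQ$-Gorenstein} if a canonical divisor $K_S$ is $\QQ$-Cartier. In that case its \emph{multiplier ideal} is
\[
\cJ(S)=H^0\big(X,\OO_X(K_X-\lfloor\pi^*K_S\rfloor)\big)\subseteq S,
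\]
where $\pi:X\to\Spec S$ is a projective log resolution and $\pi_*K_X=K_S$. The ring $S$ is \emph{klt} if $\cJ(S)=S$.

\begin{thm}\label{thm-multiplier}
Let $S$ be $\QQ$-Gorenstein as above.
\begin{enumerate}
\item If $\cl$ is a persistent Dietz closure on any admissible category containing $S$, then $\tau_{\cl}(S)\subseteq\cJ(S)$.
\item If $S$ is in $\cC_\CC$ and $\mn$ is the smallest persistent Dietz closure on $\cC_\CC$, then $\tau_{\mn}(S)=\cJ(S)$.
\end{enumerate}
\end{thm}

We choose an alteration on which $K_S$ becomes principal. Covers of this kind are used in characteristic $p$ in \cite{Sin99} and \cite{BST15}.

\begin{lem}\label{lem-cover}
If $S$ is $\QQ$-Gorenstein, there is an alteration $Y$ with $\Ann_E\cJ(S)\subseteq\kappa_Y(E)$.
\end{lem}
\begin{proof}
Let $F=\Frac(S)$, and let $\omega\subseteq F$ be the canonical module $S(K_S)$, so that $E=H^d_\mm(\omega)$. Write $nK_S=\dv g$ with $n\geq1$ and $g\in F$, and let $h$ be an $n$-th root of $g$. Let $Y$ be the normalization of $X$ in $F(h)$. Then $T=H^0(Y,\OO_Y)$ is the normalization of $S$ in $F(h)$. Put $A=\RG(Y,\OO_Y)$ and $\cL=\OO_X(\lfloor\pi^*K_S\rfloor)$.

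An element $w\in F$ lies in $\omega$ if and only if $w^ng\in S$. It is a section of $\cL$ over an open subset of $X$ if and only if $w^ng$ is regular there. So $\omega\subseteq H^0(X,\cL)$, and multiplication by $h$ carries local sections of $\cL$ to regular functions on $Y$. This gives a commutative diagram
\[
\xymatrix{
E=H^d_\mm(\omega)\ar[r]^-{\alpha}\ar[d]_{h}&H^d_\mm(\RG(X,\cL))\ar[d]^{h}\\
H^d_\mm(T)\ar[r]^-{\beta}&H^d_\mm(A).
}
\]
By local duality and Grothendieck duality for $\pi$, the Matlis dual of $\alpha$ is the completion of the map
\[
H^0(X,\omega_X\otimes\cL^{-1})\longrightarrow\Hom_S(\omega,\omega)=S.
\]
This map is the inclusion of $\cJ(S)$, as one checks at the generic point. Hence $\Ker\alpha=\Ann_E\cJ(S)$.

Next consider the $T$-linear map $\omega\otimes_ST\to T$, $w\otimes t\mapsto wht$. At a prime of $S$ of height at most one, $\omega$ has a generator $w$, and $(wh)^n=w^ng$ is a unit. So the kernel and cokernel of this map have dimension at most $d-2$, and it induces an isomorphism
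\[
E\otimes_ST=H^d_\mm(\omega\otimes_ST)\cong H^d_\mm(T).
\]
Thus the left vertical map of the diagram is the natural map $E\to E\otimes_ST$.

Finally, $H^d_\mm(T)$ is the top cohomology of $\RG_\mm(T)$, so there is a map $\RG_\mm(T)[d]\to H^d_\mm(T)$ in $D(T)$. Tensoring it with $T\to A$ shows that the natural map
\[
H^d_\mm(T)\longrightarrow H^0\big(H^d_\mm(T)\lot_TA\big)
\]
factors through $\beta$. Hence the map defining $\kappa_Y(E)$ factors through $\beta h=h\alpha$, and $\Ker\alpha\subseteq\kappa_Y(E)$.
\end{proof}

For the opposite bound we quote a theorem of Tatsuki Yamaguchi on Schoutens's algebra.

\begin{thm}[{\cite[Theorem 1.1]{Yam23}}]\label{thm-yamaguchi}
If $S$ in $\cC_\CC$ is normal and $\QQ$-Gorenstein, then $\cJ(S)$ kills $\Ker(E\to E\otimes_S\cB(S))$.
\end{thm}

Yamaguchi shows that $\cJ(S)\widehat S$ is the annihilator of the kernel of a composite
\[
H^d_\mm(\omega)\longrightarrow H^d_\mm\big(\omega\otimes_S\widehat{\cB(S)}\big)\longrightarrow H^d_\mm\big(\widehat{\cB(S)}\big).
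\]
This composite factors through $E\otimes_S\cB(S)$, which gives the form stated here.

\begin{proof}[Proof of Theorem \ref{thm-multiplier}]
(1) Take $Y$ as in Lemma \ref{lem-cover}, and let $u\in\Ann_E\cJ(S)$. Since $\kappa_Y$ commutes with direct limits, $u\in\kappa_Y(M)$ for some finitely generated $M\subseteq E$. By Theorem \ref{thm-dietz}, $u\in0^{\cl}_M$, so $\tau_{\cl}(S)$ kills $u$. Therefore
\[
\tau_{\cl}(S)\subseteq\Ann_S\Ann_E\cJ(S)=\cJ(S).
\]

(2) The closure $\mn$ is contained in the one given by Schoutens's algebras. By Theorem \ref{thm-yamaguchi} and Lemma \ref{lem-E}, $\cJ(S)\subseteq\tau_{\mn}(S)$.
\end{proof}

\begin{cor}\label{cor-rational}
No persistent Dietz closure on $\cC_\CC$ is trivial on all rational singularities.
\end{cor}
\begin{proof}
Let $S$ be the local ring at the vertex of the section ring of an ample line bundle on an Enriques surface. It is $\QQ$-Gorenstein and rational, but not klt. Apply Theorem \ref{thm-multiplier}(1).
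\end{proof}

\begin{rmk}
The Hironaka preclosure of \cite[Section 6]{EMRS} is defined by the kernel of $M\to H^0(M\lot_S\RG(X,\OO_X))$ for a resolution $X$, and it is trivial on rational singularities. By Corollary \ref{cor-rational}, its idempotent hull is not a persistent Dietz closure. This is why the tensor product over $S$ in Notation \ref{ntn-kappa} must not be derived.
\end{rmk}

Our last theorem restates these results without closure operations. We say that a local map $R\to S$ \emph{factors through a big Cohen--Macaulay module} if the composite $R\to S\to\widehat S$ factors $R$-linearly through a big Cohen--Macaulay $R$-module.

\begin{thm}\label{thm-factor}
Consider the following condition on a ring $S$ in an admissible category $\cC$:
\begin{itemize}
\item[$(*)$] every map $R\to S$ in $\cC$ factors through a big Cohen--Macaulay module.
\end{itemize}
\begin{enumerate}
\item If $\cC=\cC_\CC$ and $S$ is normal and $\QQ$-Gorenstein, then $(*)$ holds if and only if $S$ is klt.
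\item If $S$ has residue characteristic $p$, then $(*)$ holds if and only if $S$ is a splinter.
\end{enumerate}
\end{thm}
\begin{proof}
Assume $(*)$. Given an alteration $Y$, take $R$ as in Lemma \ref{lem-factor}. There are a big Cohen--Macaulay $R$-module $B$, an element $e\in B$, and an $R$-linear map $B\to\widehat S$ with $e\mapsto1$. This map is $S$-linear, and the composite
\[
E\xrightarrow{\ u\mapsto u\otimes e\ }E\otimes_SB\longrightarrow E\otimes_S\widehat S=E
\]
is the identity. By Lemma \ref{lem-factor}, $\kappa_Y(E)=0$. In case (1), Lemma \ref{lem-cover} now gives $\cJ(S)=S$. In case (2), take $Y=\Spec T$ for a module-finite extension domain $T$. Then $E\to E\otimes_ST$ is injective, so $S\to T$ splits. Hence $S$ is a splinter.

Conversely, let $\cB$ be the weakly functorial assignment of Section \ref{ssn-bcm}. The map $E\to E\otimes_S\cB(S)$ is injective. For klt $S$ this is Theorem \ref{thm-yamaguchi}. For a splinter it holds because $S\to S^+$ is pure and $E\otimes_S\cB(S)=E\otimes_SS^+$, each element of $E$ being killed by a power of $p$. Applying $\Hom_S(-,E)$, we find an $S$-linear map $\cB(S)\to\widehat S$ with $1\mapsto1$. For any $R\to S$ in $\cC$, the maps $R\to\cB(R)\to\cB(S)\to\widehat S$ give the required factorization.
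\end{proof}

\section{Questions}\label{sn-questions}

\subsection{The smallest persistent Dietz closure}
Corollary \ref{cor-plus} determines $\mn$ in characteristic $p$. In mixed characteristic it does so only for modules killed by a power of $p$, and in characteristic zero we know only its test ideals on $\QQ$-Gorenstein rings.

\begin{ques}
Is $\mn$ the smallest closure operation on modules that satisfies \eqref{eq-residual} and contains $\kappa_Y$ for all alterations $Y$?
\end{ques}

\subsection{Rings that are not $\QQ$-Gorenstein}
Lemma \ref{lem-cover} needs a finite cover on which $K_S$ becomes principal, and we have no substitute for it in general.

\begin{ques}
What is the geometric meaning of $\tau_{\mn}(S)$, and of condition $(*)$, for a normal ring $S$ in $\cC_\CC$ that is not $\QQ$-Gorenstein?
\end{ques}

\begin{thebibliography}{BMP+23}

\bibitem[And18]{And18} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018), 71--93.

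\bibitem[Bha12]{Bha12} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012), 1757--1786.

\bibitem[Bha20]{Bha20} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BMP+23]{BMP} B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023), 69--227.

\bibitem[BST15]{BST15} M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-singularities via alterations}, Amer. J. Math. \textbf{137} (2015), 61--109.

\bibitem[Die10]{Die10} G.~D. Dietz, \emph{A characterization of closure operations that induce big Cohen--Macaulay modules}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3849--3862.

\bibitem[EMRS25]{EMRS} N.~Epstein, P.~M. McDonald, R.~R.G. and K.~Schwede, \emph{Closure operations induced via resolutions of singularities in characteristic zero}, arXiv:2504.05554.

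\bibitem[Hei01]{Hei01} R.~C. Heitmann, \emph{Extensions of plus closure}, J. Algebra \textbf{238} (2001), 801--826.

\bibitem[HM21]{HM21} R.~Heitmann and L.~Ma, \emph{Extended plus closure in complete local rings}, J. Algebra \textbf{571} (2021), 134--150.

\bibitem[HH92]{HH92} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

\bibitem[Jia20]{Jia21} Z.~Jiang, \emph{Closure operations in complete local rings of mixed characteristic}, arXiv:2010.12564.

\bibitem[Jia21]{JiaT} Z.~Jiang, Ph.D. thesis, University of Michigan, 2021.

\bibitem[JRG23]{JRG} Z.~Jiang and R.~R.G., \emph{Rationality for arbitrary closure operations and the test ideal of full extended plus closure}, arXiv:2307.14958.

\bibitem[Ma18]{Ma18} L.~Ma, \emph{The vanishing conjecture for maps of Tor and derived splinters}, J. Eur. Math. Soc. \textbf{20} (2018), 315--338.

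\bibitem[MS21]{MS21} L.~Ma and K.~Schwede, \emph{Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras}, Duke Math. J. \textbf{170} (2021), 2815--2890.

\bibitem[Mur25]{Mur25} T.~Murayama, \emph{Relative vanishing theorems for $\mathbf{Q}$-schemes}, Algebr. Geom. \textbf{12} (2025), 84--144.

\bibitem[RG16]{RG16} R.~R.G., \emph{Closure operations that induce big Cohen--Macaulay modules and classification of singularities}, J. Algebra \textbf{467} (2016), 237--267.

\bibitem[Scho04]{Sch04} H.~Schoutens, \emph{Canonical big Cohen--Macaulay algebras and rational singularities}, Illinois J. Math. \textbf{48} (2004), 131--150.

\bibitem[Schw26]{Sch26} K.~Schwede, \emph{Factoring maps to big Cohen--Macaulay algebras through blowups}, arXiv:2607.08965.

\bibitem[Sin99]{Sin99} A.~K. Singh, \emph{$\QQ$-Gorenstein splinter rings of characteristic $p$ are $F$-regular}, Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 201--205.

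\bibitem[Tem08]{Tem08} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. \textbf{219} (2008), 488--522.

\bibitem[Yam23]{Yam23} T.~Yamaguchi, \emph{Big Cohen--Macaulay test ideals in equal characteristic zero via ultraproducts}, Nagoya Math. J. \textbf{251} (2023), 549--575.

\end{thebibliography}

\end{document}
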